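\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\FBL}{\mathrm{FBL}}
\newcommand{\FBLp}{\mathrm{FBL}^{(p)}}
\newcommand{\FVL}{\mathrm{FVL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Free Banach lattices determine Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $1\leq p<\infty$. We show that a Banach space $E$ is isomorphic to a
Hilbert space if and only if the free $p$-convex Banach lattice $\FBLp[E]$ is
lattice isomorphic to $\FBLp[H]$ for some Hilbert space $H$. It even suffices
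that $\FBLp[E]$ be a lattice quotient of $\FBLp[H]$. The proof rests on a
linearization principle for the nonlinear maps dual to lattice homomorphisms.
The same principle yields an analogue of Ribe's theorem for free Banach
lattices over a class of spaces that contains $L_t$ and the Schatten classes
$S_t$, $1<t<\infty$.
\end{abstract}

\section{Introduction}

Free Banach lattices were introduced by de Pagter and Wickstead \cite{dPW},
whose generators form a set. Avil\'{e}s, Rodr\'{\i}guez and Tradacete
\cite{ART} then attached a free Banach lattice $\FBL[E]$ to every Banach space
$E$, and the $p$-convex versions $\FBLp[E]$ appeared in \cite{JLTTT}. Much of
the subsequent work asks what the order structure of these lattices says about
the generating spaces. For instance, Azouzi and Dhifaoui \cite{AD} proved that
order denseness of the free vector lattice $\FVL[E]$ characterizes the
finite-dimensional spaces, and Pariente-Mart\'{\i}n and Tradacete \cite{PT}
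have since described the operators that induce order continuous homomorphisms.

The most basic question of this kind is to what extent $\FBLp[E]$ determines
$E$. It was studied by Oikhberg, Taylor, Tradacete and Troitsky in
\cite[Section 10]{OTTT}, which is the closest earlier work. For $p=\infty$ they
found that all infinite-dimensional spaces with a monotone finite-dimensional
decomposition have the same free lattice. For $p<\infty$ they proved that a
space with smooth dual is determined \emph{isometrically}. Their
\emph{isomorphic} results exclude lattice quotient maps between the free
lattices of certain sufficiently different spaces. To our knowledge it was not
known whether the lattice isomorphism class of $\FBL[\ell_2]$ determines
$\ell_2$.

We prove that it does. More precisely, if $p<\infty$ and $\FBLp[E]$ is a
lattice quotient of the free $p$-convex lattice over a Hilbert space, then $E$
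is isomorphic to a Hilbert space (Theorem \ref{Main}). No assumption is made on
$E$, and the result just quoted shows that $p=\infty$ must be excluded. This is
a counterpart of Enflo's theorem \cite{En} that Hilbert spaces are determined
by their uniform structure. We also obtain a counterpart of Ribe's theorem
\cite{Ri}. If $F$ and $F^*$ are sufficiently uniformly convex and $\FBLp[E]$ is
a lattice quotient of $\FBLp[F]$, then, up to finite codimension, the local
structure of $E^*$ is found in a finite power of $F^*$ (Theorem \ref{Ribe}). In
particular $E$ is superreflexive. For many classical spaces $E$ it follows that
$\FBL[E]$ is a lattice quotient of $\FBL[L_t]$ only when $E$ is isomorphic to a
quotient of $L_t$.

A lattice homomorphism from $\FBLp[F]$ to $\FBLp[E]$ is the composition with a
positively homogeneous map $\Psi:E^*\longrightarrow F^*$. This map need not be
Lipschitz, so the usual differentiation theorems do not apply. We start instead
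from the fact, exploited in \cite{AD}, that each element of $\FVL[E]$ is
invariant under the translations by a finite-codimensional subspace of $E^*$.
Using it, we show that if $\Psi$ were far from affine along such subspaces at
every random base point, then its defects would add up along a martingale
faster than the free norm allows. This produces an almost affine embedding,
which in the Hilbertian case can be turned into a linear one.

Several ideas are borrowed. Seeking approximate linearity along
finite-codimensional subspaces by playing convexity against smoothness is
familiar from the theory of Lipschitz maps; see \cite{JLPS}. Lemma \ref{Reg} is
a variant of the weak regularity lemma of Frieze and Kannan \cite{FK}, with
Pisier's martingale cotype inequality \cite{Pi} as the energy estimate. The
last step uses the standard device of bounding a Banach--Mazur distance in
terms of itself.

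Section 2 collects what we need about free Banach lattices, weak moments and
uniform convexity. Section 3 contains the linearization principle, the main
theorem and the further consequences.

\section{Preliminaries}

All spaces are real, $1\leq p<\infty$, and $t'$ is the exponent conjugate to
$t$. A \emph{cofinite} subspace is a closed subspace of finite codimension.

\medskip
\textbf{Free Banach lattices. }For $x$ in a Banach space $E$ let
$\delta_x(u)=\ip{u}{x}$, $u\in E^*$. These functions generate a vector
sublattice $\FVL[E]$ of $\mathbb{R}^{E^*}$. The space $\FBLp[E]$ is the closure
of $\FVL[E]$ in the Banach lattice of positively homogeneous functions $f$ on
$E^*$ for which
\[
\|f\|=\sup\Big\{\Big(\sum_{j=1}^n|f(u_j)|^p\Big)^{1/p}:\ n\in\mathbb{N},\
\sup_{x\in B_E}\sum_{j=1}^n|\ip{u_j}{x}|^p\leq1\Big\}
\]
is finite, and $\FBL[E]=\FBL^{(1)}[E]$; see \cite[Theorem 2.1]{OTTT}. By a
\emph{lattice quotient} of a Banach lattice we mean a Banach lattice onto which
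it is mapped by a lattice homomorphism. An operator from $F$ to $E$ extends to
a lattice homomorphism from $\FBLp[F]$ to $\FBLp[E]$, which is surjective or
bijective when the operator is \cite[Proposition 3.2]{OTTT}.

\medskip
\textbf{Weak moments. }All probability spaces are finite, and null points are
discarded. A \emph{random vector} in $E^*$ is a function $a$ from such a space
to $E^*$. For $1\leq t<\infty$ its weak moment is
\[
w_t(a)=\sup_{x\in B_E}\|\ip{a}{x}\|_t ,
\]
where $\|\cdot\|_t$ is the $L_t$-norm of a scalar random variable. This is a
norm in $a$. It increases with $t$, is not increased by conditional
expectations, and equals $\|a\|$ when $a$ is constant. H\"{o}lder's inequality
gives $\|\E(\varphi a)\|\leq\|\varphi\|_{t'}w_t(a)$. Taking indicator functions
for $\varphi$, we see that for a partition $\mathcal{A}$ into at most $k$
events,
\begin{equation}
\sum_{A\in\mathcal{A}}\|\E(\one_Aa)\|=\E\|\E(a|\mathcal{A})\|
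\leq\big(\E\|\E(a|\mathcal{A})\|^t\big)^{1/t}\leq k^{1/t}w_t(a).
\label{part}
\end{equation}
The \emph{mixture} $a$ of $a_1,\dots,a_m$ is obtained by choosing an index $j$
uniformly and then sampling $a_j$. Thus
\begin{equation}
w_t(a)^t=\sup_{x\in B_E}\frac1m\sum_{j=1}^m\|\ip{a_j}{x}\|_t^t .
\label{mix}
\end{equation}

The link with free lattices is the inequality
\begin{equation}
\|f(a)\|_t\leq\|f\|\,w_t(a)\qquad(f\in\FBLp[E],\ p\leq t<\infty).
\label{free}
\end{equation}
For $t=p$ this is the definition of $\|f\|$, applied to the vectors
$\mathbb{P}(\omega)^{1/p}a(\omega)$. For $t>p$ write $1/p=1/t+1/s$. For
$\varphi\geq0$ we have
$\|\varphi f(a)\|_p=\|f(\varphi a)\|_p\leq\|f\|\|\varphi\|_sw_t(a)$, and it
remains to take the supremum over $\|\varphi\|_s\leq1$.

We also use the following consequence of Burkholder's square function
inequality \cite{Bu}. For $2\leq t<\infty$ there is $\beta_t\geq1$ such that
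scalar martingale differences $d_1,\dots,d_N$ satisfy
\begin{equation}
\Big\|\sum_nd_n\Big\|_t\leq\beta_t\Big(\sum_n\|d_n\|_t^2\Big)^{1/2}.
\label{burk}
\end{equation}

\medskip
\textbf{Uniform convexity. }A space is \emph{$r$-uniformly convex} if its
modulus of convexity is at least $c\eps^r$ for some $c>0$. We call $F$
\emph{$p$-admissible} if $F$ is $r$-uniformly convex and $F^*$ is $q$-uniformly
convex for some finite exponents with
\begin{equation}
q\geq2,\qquad r\geq\max(p,2),\qquad \frac1q>\frac12-\frac1r .
\label{gap}
\end{equation}
The spaces $L_t$ and $S_t$, $1<t<\infty$, are $\max(t,2)$-uniformly convex
\cite{BCL}, so they are $p$-admissible whenever $t\geq2$ or $p\leq2$. Hilbert
spaces are $p$-admissible for every finite $p$.

For the rest of this section $F$ is $p$-admissible, with exponents $q$ and $r$.
Then $F$ is reflexive and $F^*$ is uniformly smooth of power type $r'$. Each
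nonzero $u\in F^*$ is normed by a unique unit vector $Ju\in F$, which depends
continuously on $u$. We put $J0=0$. Note that $J$ maps every finite-dimensional
subspace onto a compact set. By \cite{Xu} there is $\Lambda\geq1$ such that for
all $u,v\in F^*$,
\begin{align}
\|u+v\|^q&\geq\|u\|^q+q\|u\|^{q-1}\ip{v}{Ju}+\Lambda^{-q}\|v\|^q,
\label{conv}\\
\|u+v\|^{r'}&\leq\|u\|^{r'}+r'\|u\|^{r'-1}\ip{v}{Ju}+\Lambda^{r'}\|v\|^{r'}.
\label{smooth}
\end{align}

Given $R\in[r,\infty)$, we say that random vectors $b_1,\dots,b_N$ in $F^*$ are
\emph{$\theta$-orthogonal} if $\|\ip{b_n}{Ju}\|_R\leq\theta$ whenever $u$ is in
the linear span of the values of $b_1,\dots,b_{n-1}$.

\begin{lemma}
\label{Orth}Given $N\in\mathbb{N}$ and $M,\eta>0$, there is $\theta>0$ such
that all $\theta$-orthogonal random vectors $b_1,\dots,b_N$ with
$w_R(b_n)\leq M$ satisfy

\begin{enumerate}
\item[(i)] $\big(\sum_n\|\ip{b_n}{y}\|_R^r\big)^{1/r}\leq\Lambda M+\eta$ for
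every $y\in B_F$;

\item[(ii)] $\big\|\sum_n\E(\one_Ab_n)\big\|\geq\Lambda^{-1}N^{1/q-1}
\sum_n\|\E(\one_Ab_n)\|-\eta$ for every event $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|\varphi_n\|_{R'}\leq1$, and put $v_n=\E(\varphi_nb_n)$ and
$u_n=v_1+\dots+v_n$. Then $\|u_n\|\leq NM$ and
$|\ip{v_n}{Ju_{n-1}}|\leq\theta$. Apply (\ref{conv}) and (\ref{smooth}) to the
pairs $(u_{n-1},v_n)$ and sum over $n$. The linear terms contribute at most
$Nq(NM)^{q-1}\theta$ and $Nr'(NM)^{r'-1}\theta$ in absolute value. So, if
$\theta$ is small enough,
\[
\Lambda^{-1}\Big(\sum_n\|v_n\|^q\Big)^{1/q}-\eta\leq\|u_N\|
\leq\Lambda\Big(\sum_n\|v_n\|^{r'}\Big)^{1/r'}+\eta .
\]
The left inequality with $\varphi_n=\one_A$, together with H\"{o}lder's
inequality, gives (ii). For (i), choose the $\varphi_n$ so that
$\sum_n\|\varphi_n\|_{R'}^{r'}\leq1$ and
$\ip{u_N}{y}=(\sum_n\|\ip{b_n}{y}\|_R^r)^{1/r}$. Then use the right inequality
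and $\|v_n\|\leq M\|\varphi_n\|_{R'}$.
\end{proof}

A bound on a high weak moment forces a random vector to be weakly close to one
that takes few values.

\begin{lemma}
\label{Reg}Let $M,\gamma>0$, let $m>(2M\Lambda/\gamma)^q$ be an integer, and
let $R\geq\max(m,q)$. For every random vector $b$ in $F^*$ with $w_R(b)\leq M$
there is a partition $\mathcal{B}$ into at most $2^m$ events such that
$w_1(b-\E(b|\mathcal{A}))\leq2\gamma$ for every partition $\mathcal{A}$
refining $\mathcal{B}$.
\end{lemma}

\begin{proof}
Since conditional expectations are contractions for $w_1$, it is enough to
achieve $w_1(b-\E(b|\mathcal{B}))\leq\gamma$. Suppose this is impossible. Let
$\mathcal{B}_0$ be the trivial partition. Given $\mathcal{B}_j$ with at most
$2^j$ events, $j<m$, put $g_j=\E(b|\mathcal{B}_j)$ and pick $y\in B_F$ with
$\E|\ip{b-g_j}{y}|>\gamma$. Obtain $\mathcal{B}_{j+1}$ by splitting each event
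according to whether $\ip{b-g_j}{y}\geq0$. Then
$\E|\ip{g_{j+1}-g_j}{y}|>\gamma$, and so $\E\|g_{j+1}-g_j\|^q>\gamma^q$. As
$(g_j)$ is a martingale, (\ref{conv}) yields
$\E\|g_m\|^q\geq m(\gamma/\Lambda)^q>(2M)^q$. But (\ref{part}) gives
$(\E\|g_m\|^q)^{1/q}\leq2^{m/R}M\leq2M$, a contradiction.
\end{proof}

\section{Isomorphic rigidity}

The goal of this section is Theorem \ref{Main}. We first isolate the two
properties of the dual map that its proof uses. Call a positively homogeneous
map $\Psi:E^*\longrightarrow F^*$ a \emph{$p$-embedding} if the following hold
for some $C\geq1$.

\begin{enumerate}
\item[(E1)] $C^{-1}w_t(a)\leq w_t(\Psi a)\leq Cw_t(a)$ for all random vectors
$a$ in $E^*$ and all $t\in[p,\infty)$.

\item[(E2)] For every compact $K\subset F$ and every $\theta>0$ there is a
cofinite $Z\subseteq E^*$ such that
\[
\|\ip{\Psi(a+c)-\Psi a}{y}\|_t\leq\theta\,\big(w_t(a)+w_t(c)\big)
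\]
for all $y\in K$, all $t\in[p,\infty)$, and all random vectors $a$ in $E^*$ and
$c$ in $Z$.
\end{enumerate}

It is important that $C$ does not depend on $t$. The representation of lattice
homomorphisms as composition operators in the next proof comes from
\cite[Section 10]{OTTT}; see also \cite{LT}.

\begin{lemma}
\label{Dual}There is a $p$-embedding of $E^*$ into $F^*$ in each of the
following cases.

\begin{enumerate}
\item[(i)] $\FBLp[E]$ is a lattice quotient of $\FBLp[F]$.

\item[(ii)] There is a bounded operator $S:F\longrightarrow\FBLp[E]$ such that
the closed solid convex hull of $S(B_F)$ contains $\{\delta_x:x\in B_E\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) let $Q$ be the quotient homomorphism and put $Sy=Q\delta_y$. In
both cases define $\Psi$ by $\ip{\Psi u}{y}=(Sy)(u)$. This map is positively
homogeneous, and $w_t(\Psi a)\leq\|S\|w_t(a)$ by (\ref{free}).

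We turn to the lower bound. In case (i) we have $(Qg)(u)=g(\Psi u)$, because
both sides are continuous lattice homomorphisms in $g$ and they agree on the
generators. By the open mapping theorem there is $C$ such that each $\delta_x$,
$x\in B_E$, equals $Qg$ for some $g$ with $\|g\|\leq C$. Then
$\|\ip{a}{x}\|_t=\|g(\Psi a)\|_t\leq Cw_t(\Psi a)$ by (\ref{free}). In case
(ii), the set $\{f:\|f(a)\|_t\leq w_t(\Psi a)\}$ is closed, solid and convex,
and it contains $S(B_F)$. Hence $w_t(a)\leq w_t(\Psi a)$.

For (E2), choose a finite subset of $\FVL[E]$ that is a $\theta/2$-net for
$S(K)$. Let $Z$ be the annihilator of the finitely many vectors of $E$ from
which its members are built. Each member $f$ satisfies $f(a+c)=f(a)$ when $c$
takes values in $Z$, so
\[
\ip{\Psi(a+c)-\Psi a}{y}=(Sy-f)(a+c)-(Sy-f)(a).
\]
Take $f$ with $\|Sy-f\|\leq\theta/2$ and apply (\ref{free}).
\end{proof}

\emph{Until the end of the proof of Proposition \ref{Lin}, $F$ is
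$p$-admissible, with $q,r,\Lambda$ as in Section 2, and
$\Psi:E^*\longrightarrow F^*$ is a $p$-embedding with constant $C$.}

Let $a$ be a random vector in $E^*$ defined on $\Omega$. For $c\in E^*$ put
\[
\psi_a(c)=\Psi(a+c)-\Psi a .
\]
We regard $\psi_a$ as a map from $E^*$ to the normed space
$((F^*)^\Omega,w_1)$. If $\xi$ is another random vector, $\E_\xi\psi_a(\xi)$ is
the element of this space obtained by averaging over $\xi$ only. Given
$R\in[r,\infty)$, we say that $a$ is \emph{$\eps$-flat} if there is a cofinite
$Z\subseteq E^*$ such that
\[
w_1\big(\E_\xi\psi_a(\xi)\big)\leq\eps
\]
for every random vector $\xi$ in $Z$ with $\E\xi=0$ and $w_R(\xi)\leq1$.

\begin{lemma}
\label{Flat}Let $R\geq r$ and $\eps>0$. There is $N$ such that every cofinite
$Z_0\subseteq E^*$ contains the values of an $\eps$-flat random vector $a$ with
$w_R(a)\leq N$.
\end{lemma}

\begin{proof}
By (\ref{gap}) we can choose an integer $N$ with
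\begin{equation}
\frac{\eps}{2\Lambda}N^{1/q}-1>\beta_rC^2(\Lambda C+1)N^{1/2-1/r}.
\label{N}
\end{equation}
Let $\theta$ be small enough for Lemma \ref{Orth} with this $N$, with $\eta=1$,
and with both $M=C$ and $M=2CN$. Suppose that the conclusion fails for $Z_0$.
Starting from $a_0=0$, we construct random vectors $a_n=c_1+\dots+c_n$ in $Z_0$
with $w_R(c_n)\leq1$, $1\leq n\leq N$. We write
$v_n=\E\Psi a_n-\E\Psi a_{n-1}$.

Assume that $a_{n-1}$ has been constructed. Let $G$ be the span of
$v_1,\dots,v_{n-1}$ and of the values of $\Psi c_1,\dots,\Psi c_{n-1}$. Let
$Z_n\subseteq Z_0$ be a cofinite subspace given by (E2) for the compact set
$J(G)$ and the number $\theta/N$. As $a_{n-1}$ is not $\eps$-flat, there is
$\xi$ in $Z_n$ with $\E\xi=0$ and $w_R(\xi)\leq1$ such that
$b=\E_\xi\psi_{a_{n-1}}(\xi)$ satisfies $\E|\ip{b}{y}|>\eps$ for some
$y\in B_F$. One of the events $\{\ip{b}{y}>0\}$ and $\{\ip{b}{y}<0\}$, say $A$,
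then satisfies $\|\E(\one_Ab)\|>\eps/2$. Pass to a product space on which $\xi$
is independent of everything constructed so far, and put $c_n=\one_A\xi$. Then
$v_n=\E(\one_Ab)$, so $\|v_n\|>\eps/2$.

By construction $(c_n)$ is a martingale difference sequence. By (E2), applied
with $a=a_{n-1}$ and with $a=0$, both $(v_n)$ and $(\Psi c_n)$ are
$\theta$-orthogonal. Also $\|v_n\|\leq2CN$ and $w_R(\Psi c_n)\leq C$. Lemma
\ref{Orth}(ii) gives
\[
\frac{\eps}{2\Lambda}N^{1/q}-1\leq\Big\|\sum_nv_n\Big\|
=\|\E\Psi a_N\|\leq Cw_r(a_N).
\]
Now apply (E1) with $t=r$ to the mixture of $c_1,\dots,c_N$. By (\ref{mix}) and
Lemma \ref{Orth}(i),
\[
\sup_{x\in B_E}\Big(\sum_n\|\ip{c_n}{x}\|_r^r\Big)^{1/r}
\leq C\sup_{y\in B_F}\Big(\sum_n\|\ip{\Psi c_n}{y}\|_r^r\Big)^{1/r}
\leq C(\Lambda C+1).
\]
By (\ref{burk}) and H\"{o}lder's inequality,
$w_r(a_N)\leq\beta_rC(\Lambda C+1)N^{1/2-1/r}$. This contradicts (\ref{N}).
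\end{proof}

A map $T$ from a subspace $Z$ of $E^*$ to a normed space will be called
\emph{$(R,\eps)$-affine} if $T(0)=0$ and
\[
\|\E T(\xi)-T(\E\xi)\|\leq\eps
\]
for every random vector $\xi$ in $Z$ with $w_R(\xi)\leq1/\eps$. Two-valued
random vectors show that, for $c\in Z$ with $\|c\|\leq1/\eps$ and
$0\leq\alpha\leq1$,
\begin{equation}
\|T(\alpha c)-\alpha T(c)\|\leq\eps,\qquad\|T(c)+T(-c)\|\leq2\eps .
\label{hom}
\end{equation}
Moreover, if $n\leq1/\eps$, $c_1,\dots,c_n\in B_Z$ and $|\alpha_i|\leq1$, then
\begin{equation}
\Big\|T\Big(\sum_i\alpha_ic_i\Big)-\sum_i\alpha_iT(c_i)\Big\|\leq5n\eps .
\label{add}
\end{equation}
Indeed, $T(\sum_i\alpha_ic_i)$ is within $\eps$ of
$\frac1n\sum_iT(n\alpha_ic_i)$, and by (\ref{hom}) each
$\frac1nT(n\alpha_ic_i)$ is within $4\eps$ of $\alpha_iT(c_i)$.

Flatness alone does not prevent $\psi_a$ from being almost zero. We rule this
out by mixing many flat vectors, which makes the weak moment of the base point
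negligible.

\begin{lemma}
\label{Small}Let $R\geq r$ and $\eps>0$. There are a random vector $a$ with
$w_R(a)\leq\eps$ and a cofinite $Z\subseteq E^*$ on which $\psi_a$ is
$(R,\eps)$-affine.
\end{lemma}

\begin{proof}
Let $N$ be given by Lemma \ref{Flat} for $\eps^2/4$. Choose $m$ with
$Cm^{-1/R}(\Lambda CN+1)\leq\eps^2$, and let $\theta$ be given by Lemma
\ref{Orth} for $m$ vectors, $M=CN$ and $\eta=1$. Using Lemma \ref{Flat} and
(E2) in turn, choose $\eps^2/4$-flat random vectors $a_1,\dots,a_m$ with
$w_R(a_j)\leq N$ such that $\Psi a_1,\dots,\Psi a_m$ are $\theta$-orthogonal.
Their mixture $\bar a$ is $\eps^2/4$-flat, as one sees by intersecting the $m$
cofinite subspaces. By (E1), (\ref{mix}), Lemma \ref{Orth}(i) and $R\geq r$,
\[
w_R(\bar a)\leq Cm^{-1/R}\sup_{y\in B_F}
\Big(\sum_j\|\ip{\Psi a_j}{y}\|_R^R\Big)^{1/R}\leq\eps^2 .
\]

Put $a=\bar a/\eps$. Since $\psi_a(c)=\psi_{\bar a}(\eps c)/\eps$, there is a
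cofinite $Z$ such that $w_1(\E_\xi\psi_a(\xi))\leq\eps/4$ for all $\xi$ in $Z$
with $\E\xi=0$ and $w_R(\xi)\leq1/\eps$. Now let $\xi$ in $Z$ satisfy
$w_R(\xi)\leq1/\eps$ and have arbitrary mean $z$. The last estimate, applied to
the mixture of $\xi$ and the constant $-z$, gives
\[
w_1\big(\E_\xi\psi_a(\xi)+\psi_a(-z)\big)\leq\eps/2 .
\]
The same holds with the constant $z$ in place of $\xi$. Subtracting, we get
$w_1(\E_\xi\psi_a(\xi)-\psi_a(z))\leq\eps$.
\end{proof}

The target space of $\psi_a$ depends on $\eps$. Our linearization principle
replaces it by a fixed one, the $\ell_1$-sum $\ell_1^k(F^*)$ of $k$ copies of
$F^*$.

\begin{proposition}
\label{Lin}There are $k\in\mathbb{N}$, $R\geq2$ and $D\geq1$ with the following
property. For every $\eps>0$ there are a cofinite $Z\subseteq E^*$ and an
$(R,\eps)$-affine map $T:Z\longrightarrow\ell_1^k(F^*)$ such that
$1\leq\|T(c)\|\leq D$ for all unit vectors $c\in Z$.
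\end{proposition}

\begin{proof}
Put $\kappa=(2C)^{3-4r}$. By (\ref{gap}) there is an integer $L\geq4/\kappa$
with
\begin{equation}
L^{1/q}>40\Lambda^2C^2\kappa^{-2}L^{1/2-1/r}.
\label{L}
\end{equation}
Fix an integer $m>(4C\Lambda L)^q$ and set
\[
k=2^{mL},\qquad R=\max(2r,q,mL),\qquad D=4CL .
\]
Let $\eps>0$ satisfy $4C^2\eps\leq1$ and $5Lk\eps\leq1$. Take $a$ and $Z$ from
Lemma \ref{Small}, and write $\psi=\psi_a$.

By (E1) we have $w_R(\psi(c))\leq C(\|c\|+1)$. Since $k^{1/R}\leq2$,
(\ref{part}) shows that every partition $\mathcal{A}$ into at most $k$ events
satisfies
\begin{equation}
\sum_{A\in\mathcal{A}}\|\E(\one_A\psi(c))\|\leq2C(\|c\|+1).
\label{upper}
\end{equation}
If $\|c\|\geq1$, then $w_{2r}(\psi(c))\leq2C\|c\|$, and (E1) also gives
\[
w_r(\psi(c))\geq C^{-1}(\|c\|-\eps)-C\eps\geq\|c\|/(2C).
\]
By H\"{o}lder's inequality $w_r^{2r-1}\leq w_1w_{2r}^{2r-2}$. Therefore
\begin{equation}
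w_1(\psi(c))\geq\kappa\|c\|\qquad(\|c\|\geq1).
\label{lower}
\end{equation}

\textbf{Claim.} There are a partition $\mathcal{A}$ into at most $k$ events and
a cofinite $Z'\subseteq Z$ such that
$\sum_{A\in\mathcal{A}}\|\E(\one_A\psi(c))\|\geq1/L$ for all unit vectors
$c\in Z'$.

Granting the claim, put $T(c)=L\,(\E(\one_A\psi(c)))_{A\in\mathcal{A}}$ for
$c\in Z'$. This map is $(R,Lk\eps)$-affine, and by (\ref{upper}) it satisfies
$1\leq\|T(c)\|\leq D$ on the unit sphere. As $\eps$ is arbitrarily small, the
proposition follows.

Suppose that the claim is false. Let $\theta$ be given by Lemma \ref{Orth} for
$L$ vectors, $M=2C$ and $\eta=1/k$. Starting from the trivial partition
$\mathcal{A}_0$, we choose unit vectors $c_1,\dots,c_L\in Z$ and successively
finer partitions $\mathcal{A}_i$ into at most $2^{mi}$ events, such that the
random vectors $b_i=\psi(c_i)$ are $\theta$-orthogonal and
\begin{equation}
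\E\|\E(b_i|\mathcal{A}_{i-1})\|<1/L,\qquad
w_1\big(b_i-\E(b_i|\mathcal{A}_i)\big)\leq2/L .
\label{choice}
\end{equation}
At step $i$, (E2) provides a cofinite subspace of $Z$ in which every unit
vector meets the orthogonality requirement. The failure of the claim provides
$c_i$ in that subspace satisfying the first inequality. Lemma \ref{Reg}, with
$M=2C$ and $\gamma=1/L$, then provides a partition whose common refinement
$\mathcal{A}_i$ with $\mathcal{A}_{i-1}$ satisfies the second. We estimate
$c=c_1+\dots+c_L$ in two ways, noting that by (\ref{add}),
\begin{equation}
w_1\Big(\psi(c)-\sum_ib_i\Big)\leq5L\eps\leq1/k .
\label{sum}
\end{equation}

\textbf{Upper estimate.} Let
$d_i=\E(b_i|\mathcal{A}_i)-\E(b_i|\mathcal{A}_{i-1})$. For $y\in B_F$ the
variables $\ip{d_i}{y}$ are orthogonal in $L_2$, and
$\|\ip{d_i}{y}\|_2\leq\|\ip{b_i}{y}\|_R$. Lemma \ref{Orth}(i) and H\"{o}lder's
inequality give $w_1(\sum_id_i)\leq3\Lambda CL^{1/2-1/r}$. By (\ref{choice}) we
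have $w_1(b_i-d_i)\leq3/L$, so (\ref{sum}) yields
$w_1(\psi(c))\leq7\Lambda CL^{1/2-1/r}$. Whether or not $\|c\|\geq1$, it follows
from (\ref{lower}) that
\[
\|c\|+1\leq9\Lambda C\kappa^{-1}L^{1/2-1/r}.
\]

\textbf{Lower estimate.} By (\ref{lower}) and (\ref{choice}), for each $i$,
\[
\sum_{A\in\mathcal{A}_L}\|\E(\one_Ab_i)\|\geq w_1(\E(b_i|\mathcal{A}_i))
\geq\kappa-2/L\geq\kappa/2 .
\]
Sum the inequality of Lemma \ref{Orth}(ii) over $A\in\mathcal{A}_L$. Using
(\ref{upper}) and (\ref{sum}), we obtain
\[
2C(\|c\|+1)\geq\sum_{A\in\mathcal{A}_L}\Big\|\sum_i\E(\one_Ab_i)\Big\|-1
\geq\frac{\kappa}{2\Lambda}L^{1/q}-2 .
\]

Together the two estimates give
$\kappa L^{1/q}/(2\Lambda)\leq20\Lambda C^2\kappa^{-1}L^{1/2-1/r}$, which
contradicts (\ref{L}).
\end{proof}

We can now prove our main result.

\begin{theorem}
\label{Main}Let $E$ be a Banach space and $1\leq p<\infty$. The following are
equivalent.

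\begin{enumerate}
\item[(i)] $E$ is isomorphic to a Hilbert space.

\item[(ii)] $\FBLp[E]$ is lattice isomorphic to $\FBLp[H]$ for some Hilbert
space $H$.

\item[(iii)] $\FBLp[E]$ is a lattice quotient of $\FBLp[H]$ for some Hilbert
space $H$.

\item[(iv)] There are a Hilbert space $H$ and a bounded operator
$S:H\longrightarrow\FBLp[E]$ such that the closed solid convex hull of $S(B_H)$
contains $\{\delta_x:x\in B_E\}$.
\end{enumerate}

\noindent Moreover, if (ii) holds for a given $H$, then $E$ is isomorphic to
$H$.
\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and
(i)$\Rightarrow$(iv) are clear. Assume (iii) or (iv). By Lemma \ref{Dual} there
is a $p$-embedding of $E^*$ into $H^*$, and $H$ is $p$-admissible. Let $k,R,D$
be as in Proposition \ref{Lin}. Choose $\eps>0$ with
\[
\beta_{2R}\,\eps\leq1,\qquad12\sqrt{k+1}\,\eps\leq1,
\]
and let $T:Z\longrightarrow\ell_1^k(H^*)$ be the corresponding map.

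Let $G$ be an $n$-dimensional subspace of $Z$, and let $d$ be its
Banach--Mazur distance to $\ell_2^n$. Fix a Euclidean norm $|\cdot|$ on $G$
with $\|z\|\leq|z|\leq d\|z\|$, and an orthonormal basis $e_1,\dots,e_n$ for
it. Let $\xi=\sum_i\sigma_ie_i$, where the $\sigma_i$ are independent uniform
signs. For $x\in B_E$ we have $\sum_i\ip{e_i}{x}^2\leq1$, so
$w_{2R}(\xi)\leq\beta_{2R}$ by (\ref{burk}). For $z=\sum_iz_ie_i$ put
$g_z=\sum_iz_i\sigma_i$, and define a linear map
\[
U:G\longrightarrow\ell_1^k(H^*),\qquad Uz=\E\big(g_zT(\xi)\big).
\]

Let $|z|=1$. By symmetry $\E(2g_z^{\pm})=\E|g_z|\leq1$. Let $\xi_\pm$ be a
random vector that takes the value $\xi(\omega)$ with probability
$2g_z^\pm(\omega)\mathbb{P}(\omega)$, and the value $0$ with the remaining
probability. Using the symmetry again, we have
\[
\E\xi_\pm=\pm z,\qquad
\E|\ip{\xi_\pm}{x}|^R=\E\big(|g_z|\,|\ip{\xi}{x}|^R\big)\leq\beta_{2R}^R
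\quad(x\in B_E).
\]
Hence $\|\E T(\xi_\pm)-T(\pm z)\|\leq\eps$. Since
$2Uz=\E T(\xi_+)-\E T(\xi_-)$, (\ref{hom}) gives first $\|Uz-T(z)\|\leq2\eps$
and then
\[
\big\|Uz-\|z\|\,T(z/\|z\|)\big\|\leq3\eps .
\]
As $1\leq\|T(z/\|z\|)\|\leq D$, we get by homogeneity
\[
\|z\|\leq\|Uz\|+3\eps|z|\leq(D+6\eps d)\|z\|\qquad(z\in G).
\]
The middle term is a sum of $k+1$ Hilbertian seminorms, so it is
$\sqrt{k+1}$-equivalent to a Euclidean norm. By the definition of $d$,
\[
d\leq\sqrt{k+1}\,(D+6\eps d)\leq\sqrt{k+1}\,D+d/2 .
\]
Thus all finite-dimensional subspaces of $Z$ are $2\sqrt{k+1}\,D$-isomorphic to
Euclidean spaces. By \cite{Jo}, $Z$ is then isomorphic to a Hilbert space. As
$Z$ is cofinite, so is $E^*$, and (i) follows.

Finally, suppose that $\FBLp[E]$ and $\FBLp[H]$ are lattice isomorphic. If one
of the two spaces is finite-dimensional, then $\dim E=\dim H$, because $E$ is
finite-dimensional exactly when $\FBLp[E]$ is finitely generated, and $\dim E$
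is then the least number of generators \cite[Section 9]{OTTT}. Otherwise $E$
and $H$ have the same density character, namely that of their free lattices. In
both cases (i) shows that $E$ is isomorphic to $H$.
\end{proof}

For the other admissible spaces, Proposition \ref{Lin} gives the following
analogue of Ribe's theorem.

\begin{theorem}
\label{Ribe}Let $F$ be $p$-admissible, and suppose that $\FBLp[E]$ is a lattice
quotient of $\FBLp[F]$. There are $k\in\mathbb{N}$ and $\lambda\geq1$ such that,
for every $n$, the space $E^*$ has a cofinite subspace all of whose
$n$-dimensional subspaces are $\lambda$-isomorphic to subspaces of
$\ell_1^k(F^*)$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{Dual} and Proposition \ref{Lin} with $\eps=1/(10n)$. Let
$G\subseteq Z$ have dimension $n$, and let $c_1,\dots,c_n$ be an Auerbach basis
of $G$. Define a linear map $U$ on $G$ by $Uc_i=T(c_i)$. The coordinates of a
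unit vector $c\in G$ lie in $[-1,1]$, so $\|Uc-T(c)\|\leq1/2$ by (\ref{add}).
Hence $1/2\leq\|Uc\|\leq D+1/2$, and we can take $\lambda=2D+1$.
\end{proof}

\begin{corollary}
Under the assumptions of Theorem \ref{Ribe}, $E$ is superreflexive.
\end{corollary}

\begin{proof}
We use James's criterion \cite{Ja}: a space fails to be superreflexive if and
only if, for some (equivalently, every) $\gamma\in(0,1)$, its unit ball
contains arbitrarily long sequences $z_1,\dots,z_n$ such that the convex hulls
of $\{z_i:i\leq j\}$ and $\{z_i:i>j\}$ are at distance at least $\gamma$ for
all $1\leq j<n$. If $E$ were not superreflexive, no cofinite subspace of $E^*$
would be, so each would contain such sequences with $\gamma=1/2$. By Theorem
\ref{Ribe}, the superreflexive space $\ell_1^k(F^*)$ would contain them with
$\gamma=1/(2\lambda)$, which is impossible.
\end{proof}

The passage to a cofinite subspace costs nothing when $E$ repeats its own
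structure. In that case lattice quotients of $\FBL[L_t]$, where $L_t=L_t[0,1]$,
are described exactly.

\begin{corollary}
Let $1<t<\infty$. Let $E$ be a separable Banach space that has a quotient
isomorphic to $\ell_s(E)$ for some $1\leq s<\infty$. Then $\FBL[E]$ is a
lattice quotient of $\FBL[L_t]$ if and only if $E$ is isomorphic to a quotient
of $L_t$.
\end{corollary}

\begin{proof}
A surjection from $L_t$ onto $E$ induces a surjective lattice homomorphism.
Conversely, suppose that $\FBL[E]$ is a lattice quotient of $\FBL[L_t]$. Fix an
isomorphic embedding $V:\ell_{s'}(E^*)\longrightarrow E^*$. Let
$G\subseteq E^*$ be finite-dimensional and $Z\subseteq E^*$ cofinite. The
requirement that $V((\alpha_jz)_j)\in Z$ for all $z\in G$ imposes finitely many
linear conditions on a finitely supported scalar sequence $(\alpha_j)$, so it
has a solution of norm one in $\ell_{s'}$. Thus $Z$ contains a copy of $G$ with
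distortion depending only on $V$.

By Theorem \ref{Ribe}, the finite-dimensional subspaces of $E^*$ embed with
uniformly bounded distortion into $\ell_1^k(L_{t'})$, and hence into $L_{t'}$.
A space with this property is isomorphic to a subspace of some $L_{t'}(\mu)$
\cite[Section 7]{LP}. So $E^*$ is reflexive, hence separable, and it embeds
into $L_{t'}$. It remains to take adjoints.
\end{proof}

The corollary applies to $\ell_s$, $L_s$, $S_s$ and $L_s(X)$ for every
separable $X$. For example, if $1<t<\infty$ and $t\neq2$, then $S_{t'}$ does
not embed into $L_{t'}$ \cite{Mc}. Hence $\FBL[S_t]$ is not a lattice quotient
of $\FBL[L_t]$, although $S_t$ and $L_t$ have the same type and cotype. Our
arguments do not decide whether $\ell_t$ or $L_t$, for $1<t<\infty$ and
$t\neq2$, is determined up to isomorphism among all Banach spaces by its free
Banach lattice.

\begin{thebibliography}{99}

\bibitem{ART}A. Avil\'{e}s, J. Rodr\'{\i}guez and P. Tradacete, The free Banach
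lattice generated by a Banach space. J. Funct. Anal. 274 (2018), 2955--2977.

\bibitem{AD}Y. Azouzi and W. Dhifaoui, Order denseness in free Banach lattices.
arXiv:2508.11648 (2025).

\bibitem{BCL}K. Ball, E. A. Carlen and E. H. Lieb, Sharp uniform convexity and
smoothness inequalities for trace norms. Invent. Math. 115 (1994), 463--482.

\bibitem{Bu}D. L. Burkholder, Distribution function inequalities for
martingales. Ann. Probab. 1 (1973), 19--42.

\bibitem{dPW}B. de Pagter and A. W. Wickstead, Free and projective Banach
lattices. Proc. Roy. Soc. Edinburgh Sect. A 145 (2015), 105--143.

\bibitem{En}P. Enflo, Uniform structures and square roots in topological
groups II. Israel J. Math. 8 (1970), 253--272.

\bibitem{FK}A. Frieze and R. Kannan, Quick approximation to matrices and
applications. Combinatorica 19 (1999), 175--220.

\bibitem{Ja}R. C. James, Some self-dual properties of normed linear spaces. In:
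Symposium on Infinite-Dimensional Topology, Ann. of Math. Studies 69, Princeton
Univ. Press, 1972, 159--175.

\bibitem{JLTTT}H. Jard\'{o}n-S\'{a}nchez, N. J. Laustsen, M. A. Taylor, P.
Tradacete and V. G. Troitsky, Free Banach lattices under convexity conditions.
Rev. R. Acad. Cienc. Exactas F\'{\i}s. Nat. Ser. A Mat. 116 (2022), Paper No.
15.

\bibitem{JLPS}W. B. Johnson, J. Lindenstrauss, D. Preiss and G. Schechtman,
Almost Fr\'{e}chet differentiability of Lipschitz mappings between
infinite-dimensional Banach spaces. Proc. London Math. Soc. 84 (2002),
711--746.

\bibitem{Jo}J. T. Joichi, Normed linear spaces equivalent to inner product
spaces. Proc. Amer. Math. Soc. 17 (1966), 423--426.

\bibitem{LT}N. J. Laustsen and P. Tradacete, Banach lattices of positively
homogeneous functions induced by a Banach space. arXiv:2404.06497 (2024).

\bibitem{LP}J. Lindenstrauss and A. Pe{\l}czy\'{n}ski, Absolutely summing
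operators in $\mathcal{L}_p$-spaces and their applications. Studia Math. 29
(1968), 275--326.

\bibitem{Mc}C. A. McCarthy, $c_p$. Israel J. Math. 5 (1967), 249--271.

\bibitem{OTTT}T. Oikhberg, M. A. Taylor, P. Tradacete and V. G. Troitsky, Free
Banach lattices. J. Eur. Math. Soc. 28 (2026), 4387--4514.

\bibitem{PT}R. E. Pariente-Mart\'{\i}n and P. Tradacete, Order continuity of
induced homomorphisms between free Banach lattices. arXiv:2611.00451 (2026).

\bibitem{Pi}G. Pisier, Martingales with values in uniformly convex spaces.
Israel J. Math. 20 (1975), 326--350.

\bibitem{Ri}M. Ribe, On uniformly homeomorphic normed spaces. Ark. Mat. 14
(1976), 237--244.

\bibitem{Xu}H.-K. Xu, Inequalities in Banach spaces with applications.
Nonlinear Anal. 16 (1991), 1127--1138.

\end{thebibliography}
\end{document}
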